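\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,mathtools}
\usepackage[margin=29mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\U}{\mathbb U}
\newcommand{\wh}{\widehat}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\HH}{\mathcal H}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\title[Singular measures with range in a palette]
{Singular measures with Fourier--Stieltjes range in a palette:
a short construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

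\begin{abstract}
Let $K$ consist of zero and the terms of a positive sequence decreasing
to zero. Ohrysko recently proved that every infinite compact abelian
group carries a real, even, purely singular measure of mass $\max K$ and
almost minimal norm whose Fourier--Stieltjes transform takes its values
in $K$ and belongs to $\ell^r$ for all $r>2$. We give a short proof of the
full theorem. Rudin--Shapiro polynomials and Boolean selectors are
replaced by a one-line identity for product sets. The measure is built on
the given group, without reduction to model groups, and its singularity
is verified without summability kernels.
\end{abstract}

\maketitle

\section{Definitions, background, and the main result}

\subsection{Palettes and idempotents}

In what follows $G$ is an infinite compact Hausdorff abelian group, not
necessarily metrizable, with Haar probability measure $m_G$. Its dual
$\Gamma$ is written additively, and
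$\wh\mu(\gamma)=\int\overline\gamma\,d\mu$ for $\mu$ in the measure
algebra $M(G)$. As in \cite{Palettes}, the term \emph{positive null
palette} refers to a set
\[
 K=\{0,a_1,a_2,\ldots\},\qquad a_1>a_2>\cdots>0,\qquad a_n\to0.
\]
The class $M_0(G)$ consists of the measures with $\wh\mu\in c_0(\Gamma)$.
We call $\mu$ \emph{strongly continuous} when $|\mu|$ vanishes on all
cosets of closed subgroups of infinite index. We say that $\mu$ has a
\emph{natural spectrum} when its spectrum in $M(G)$ is the closure of
$\wh\mu(\Gamma)$.

On any compact abelian group, norms and unmarked integrals refer to Haar
probability measure, and ``polynomial'' means trigonometric polynomial.
For a finite set $E$ of characters and an integrable function $f$, put
\[
 D_E=\sum_{\gamma\in E}\gamma,\qquad \HH(f)=\int\sqrt{|f|}.
\]
If $E=-E$, we call $D_E$ a \emph{symmetric idempotent}. It is real and
even. The empty set is allowed.

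\subsection{Earlier work}

Singular measures with transforms in $\ell^r$ for $r$ close to $2$ go
back to Wiener and Wintner \cite{WW}. Hewitt and Zuckerman \cite{HZ}
studied singular measures with absolutely continuous convolution squares
on general groups. Restrictions on the \emph{values} of the transform
were related to natural spectra by Ohrysko and Wojciechowski \cite{OW},
and later by Ohrysko, Sanders and Wojciechowski \cite{OSW,OSWBoolean}. By
\cite{OSW}, a strongly continuous measure of norm at most one with range
in a sufficiently sparse palette has an absolutely continuous square.
Ohrysko \cite{Palettes} then showed that the measure itself can be
singular, however sparse the palette. His proof is the only earlier one
known to us.

\subsection{The contained-range theorem}

We prove \cite[Theorem~1.1]{Palettes} with all of its conclusions.

\begin{theorem}[Ohrysko]\label{thm:main}
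Given a positive null palette $K$ and $\eps>0$, one can find a real even
measure $\mu\in M(G)$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|\mu|\perp m_G$, $\wh\mu(0)=a_1$, $\wh\mu(\Gamma)\subset K$, and
$a_1\le\norm\mu\le a_1+\eps$.
\item $\wh\mu\in\ell^r(\Gamma)$ for all $r>2$, $\mu*\mu\in L^p(G)$ for
all $1\le p<\infty$, and $\mu*\mu*\mu$ has a continuous density whose
Fourier series converges absolutely.
\item $\mu$ lies in $M_0(G)$ and is strongly continuous. Its spectrum is
natural and its spectral radius is $a_1$.
\end{enumerate}
\end{theorem}

The measure imitates a Riesz product. One would like to pass from a
polynomial $P$ to $P+PX$, where $X$ has mean zero and depends on new
variables. The difficulty is that $PX$ has many different coefficients,
whereas a sparse palette offers only one value at a given scale. We
therefore need idempotents which are close in $L^1$ to the multiples
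$W,2W,\ldots,nW$ of a single polynomial.

They come from the following observation. Let $A\subset S$ be sets of
characters, with $D_S$ much smaller in $L^1$ than $D_A$. The $n$ sets
$A^{j-1}\times(S\setminus A)\times A^{n-j}$ are pairwise disjoint. Since
$D_{S\setminus A}=D_S-D_A$, their idempotents are all close to the
\emph{same} polynomial $-D_{A^n}$. The union of $k$ of these sets thus
gives an idempotent close to $-kD_{A^n}$.

\subsection{Organization and provenance}

Section~\ref{sec:construction} proves Theorem~\ref{thm:main}. It uses
only textbook harmonic analysis, and no result of \cite{Palettes}.

The overall plan is Ohrysko's: add one block with a single coefficient
value at a time, make it approximate $PX$ on a product group by attaching
an idempotent to each old frequency, and drive $\HH$ to zero while
keeping finitely many coefficients fixed at each stage. The use of $\HH$
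for infinite products goes back to Kakutani \cite{Kakutani}. We simplify
the three substantial parts of that plan.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The observation above, made precise in Lemmas~\ref{lem:sets}
and~\ref{lem:multiples}, replaces the Rudin--Shapiro recursion, the
coloured paths and the Walsh expansions of \cite[\S2.2]{Palettes}. No
bound on $\norm X_\infty$ is needed, because a fourth moment suffices.
\item Lemma~\ref{lem:transfer}, a form of the classical substitution of
lacunary characters for independent variables, replaces Haar lifting and
the separate realizations on three model groups in
\cite[\S\S2.1, 2.4]{Palettes}.
\item One test polynomial at each stage replaces the recovery lemma and
the two families of kernels in \cite[\S2.6]{Palettes}.
\end{enumerate}

Several ingredients have precedents. Ohrysko \cite[\S3]{Small2} already
uses the small $L^1$ norm of Dirichlet-type sums to alter the coefficients
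of a block, and the Walsh-group construction of that paper attaches
disjoint new spectra to different old frequencies. Products of
idempotents in almost independent variables are central to the work of
Bonami and R\'ev\'esz \cite{BR} on $L^p$ concentration. The parabola and
the fourth-moment count in Lemma~\ref{lem:sets} are classical; compare
\cite{ET,RudinGaps}. The deductions in Section~\ref{sec:completion} are
standard and close to those of \cite[\S2.7]{Palettes}; for natural
spectra see also Zafran \cite{Zafran}.

\section{The construction on an arbitrary compact abelian group}
\label{sec:construction}

\subsection{Adjoining independent variables}

If $\{\gamma\in\Gamma:p\gamma=0\}$ is infinite for some prime $p$, fix
such a prime, call this subgroup $\Lambda$, and put $\Delta=\Z/p\Z$.
Otherwise put $\Lambda=\Gamma$ and $\Delta=\Z$. In both cases $\Lambda$
is infinite, and
\begin{equation}\label{eq:finite-to-one}
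 \lambda\longmapsto k\lambda\quad
 \text{is finite-to-one on $\Lambda$ for each }k\in\Delta\setminus\{0\}.
\end{equation}
In the first case this map is injective. In the second it is, up to sign,
a composition of multiplications by primes, each with finite kernel. Let
$\U=\wh\Delta$, so that $G\times\U^s$ has dual $\Gamma\times\Delta^s$. We
identify $\Gamma$ with $\Gamma\times\{0\}$.

\begin{lemma}[Substitution]\label{lem:transfer}
Let $\Phi\subset\Gamma\times\Delta^s$ be finite, let
$f_1,f_2\in C(G\times\U^s)$, and let $\tau>0$. There is a continuous
homomorphism $\iota:G\to G\times\U^s$, of the form
$\iota(x)=(x,\psi(x))$, such that $\chi\mapsto\chi\circ\iota$ is
injective on $\Phi$ and
\[
 \Bigl|\int_Gf_i\circ\iota-\int_{G\times\U^s}f_i\Bigr|<\tau
 \qquad(i=1,2).
\]
\end{lemma}

\begin{proof}
Take polynomials $g_i$ with $\norm{f_i-g_i}_\infty<\tau/2$, and enlarge
$\Phi$ to contain $0$ and their Fourier supports. For $\lambda\in\Lambda$
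consider the homomorphism
\[
 (\gamma,k_1,\ldots,k_s)\longmapsto(\gamma+k_s\lambda,k_1,\ldots,k_{s-1}).
\]
By \eqref{eq:finite-to-one}, a nonzero element of $\Phi-\Phi$ lies in its
kernel for only finitely many $\lambda$. Hence some $\lambda$ makes it
injective on $\Phi$. Repeating this with the image of $\Phi$, we obtain
after $s$ steps a homomorphism $\Gamma\times\Delta^s\to\Gamma$ which is
the identity on $\Gamma$ and is injective on $\Phi$. Let $\iota$ be its
dual. The nontrivial characters in $\Phi$ remain nontrivial after
composition with $\iota$. Thus $\int g_i\circ\iota=\int g_i$, and the
estimate follows.
\end{proof}

\subsection{Idempotents close to multiples of one polynomial}

We first place a set with few additive relations inside a subgroup or a
box.

\begin{lemma}\label{lem:sets}
For every $m\ge1$ there are $d=d(m)$ and finite symmetric sets
$A_m\subset S_m\subset\Delta^d$ such that $0\notin A_m$, the polynomial
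$B_m=D_{A_m}$ satisfies
\[
 \int B_m^2=|A_m|=2m,\qquad \int B_m^4\le3\Bigl(\int B_m^2\Bigr)^2,
\]
and $\norm{D_{S_m}}_1=o(\sqrt m)$ as $m\to\infty$.
\end{lemma}

\begin{proof}
The integral of $B_m^4$ counts the quadruples in $A_m$ with sum zero. It
is at most $3|A_m|^2$ if every such quadruple splits into two pairs of
opposite elements.

For $\Delta=\Z$ take
\[
 A_m=\{\pm(1,j,j^2):1\le j\le m\},\qquad S_m=\{-m^2,\ldots,m^2\}^3.
\]
The usual bound for the Dirichlet kernel gives
$\norm{D_{S_m}}_1=O(\log^3m)$. In a quadruple with sum zero, the first
coordinate forces two signs of each kind. The pairing follows because
$j+k$ and $j^2+k^2$ determine $\{j,k\}$.

For $\Delta=\Z/p\Z$ take $S_m=\Delta^d$ and
$A_m=\{\pm e_1,\ldots,\pm e_d\}$, where $(e_j)$ is the standard basis,
$d=m$ for odd $p$, and $d=2m$ for $p=2$. Then $\norm{D_{S_m}}_1=1$. In a
quadruple with sum zero no index occurs just once, so every index present
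occurs two or four times. This gives the pairing for $p=2$. For odd $p$,
the signs attached to an index have a sum in $\{0,\pm2,\pm4\}$ which is
divisible by $p$, hence zero.
\end{proof}

\begin{lemma}[Approximate multiples]\label{lem:multiples}
For every $n\ge2$ there are a real polynomial $W\ne0$ and symmetric
idempotents $I_0,\ldots,I_n$ on some group $\U^s$ such that
\[
 \int W^4\le4\Bigl(\int W^2\Bigr)^2,\qquad
 \norm{I_k-kW}_1\le\norm W_2\quad(0\le k\le n).
\]
\end{lemma}

\begin{proof}
Write $A=A_m$, $S=S_m$, $B=B_m$ and $b=\norm B_2=\sqrt{2m}$, with $m$ to
be chosen. On $(\U^d)^n$ put
\[
 w=\prod_{i=1}^nB(z_i),\qquad
 u_j=D_{S\setminus A}(z_j)\prod_{i\ne j}B(z_i)\quad(1\le j\le n).
\]
The $u_j$ are symmetric idempotents. Their Fourier supports
$A^{j-1}\times(S\setminus A)\times A^{n-j}$ are pairwise disjoint and do
not contain $0$. The key identity is
\begin{equation}\label{eq:key}
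 u_j+w=D_S(z_j)\prod_{i\ne j}B(z_i),
\end{equation}
which gives $\norm{u_j+w}_1\le\norm{D_S}_1b^{n-1}$.

We have $\int w=0$, $\int w^2=b^{2n}$ and $\int w^4\le3^nb^{4n}$. To
remove the factor $3^n$, take $N=3^n$ independent variables
$y_1,\ldots,y_N\in(\U^d)^n$ and set
\[
 W=-\sum_{\nu=1}^Nw(y_\nu),\qquad
 I_k=\sum_{\nu=1}^N\sum_{j=1}^ku_j(y_\nu).
\]
The summands of $I_k$ have disjoint Fourier supports, so $I_k$ is a
symmetric idempotent. By independence, $\int W^2=Nb^{2n}$ and
\[
 \int W^4=N\int w^4+3N(N-1)b^{4n}\le4N^2b^{4n}.
\]
Finally, \eqref{eq:key} yields
\[
 \norm{I_k-kW}_1\le Nn\norm{D_S}_1b^{n-1}
 =n\sqrt N\,\frac{\norm{D_{S_m}}_1}{\sqrt{2m}}\,\norm W_2.
\]
Since $n$ and $N$ do not depend on $m$, this is at most $\norm W_2$ for
large $m$.
\end{proof}

\subsection{A block with one coefficient value}

We use two inequalities, valid for all real $t$:
\begin{equation}\label{eq:elementary}
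 |1+t|\le1+t+t^4,\qquad
 \sqrt{|1+t|}\le1+\frac t2-\frac{t^2}{12}+t^4.
\end{equation}
The first is trivial for $t\ge-1$, and otherwise follows from
$2|t|-2\le t^2\le t^4$. For $|t|\le1$ the second follows from
\[
 1+\frac t2-\sqrt{1+t}=\frac{t^2}{2(1+\sqrt{1+t})^2}\ge\frac{t^2}{12}.
\]
For $|t|\ge1$ use
$\sqrt{|1+t|}\le\frac12(1+|1+t|)\le1+\frac t2+\frac{t^4}2$.

\begin{proposition}\label{prop:block}
Let $P\ne0$ be a polynomial on $G$ such that $\wh P$ is even and takes
values in $[0,1]$. Let $F\subset\Gamma$ be finite and let
$0<\delta\le10^{-3}$. For every sufficiently small $a>0$ there is a
finite symmetric set $E\subset\Gamma\setminus F$ such that
\begin{gather}
 \norm{P+aD_E}_1<(1+50\delta^2)\norm P_1,\qquad
 \HH(P+aD_E)<\Bigl(1-\frac\delta{40}\Bigr)\HH(P),\label{eq:step}\\
 |E|\,a^{2+\delta}\le\delta^2.\label{eq:count}
\end{gather}
\end{proposition}

\begin{proof}
Put $T=\supp\wh P$. Fix $n\ge2$ so large that $\eta=2|T|/n$ satisfies
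\begin{equation}\label{eq:eta}
 \eta<2\delta^2\norm P_1,\qquad \sqrt\eta<\frac\delta{120}\HH(P),
\end{equation}
and take $W,I_0,\ldots,I_n$ from Lemma~\ref{lem:multiples}. These choices
do not depend on $a$. For $\ell\ge1$ and
$(x,y,z)\in G\times\U^s\times\U^{d(\ell)}$ define
\[
 J=B_\ell(z)\sum_{\gamma\in T}\gamma(x)\,
       I_{\lfloor n\wh P(\gamma)\rfloor}(y),
 \qquad X=anW(y)B_\ell(z).
\]
Since $\wh P$ is even, $J$ is a symmetric idempotent, say $J=D_\Sigma$.
The set $\Sigma$ misses $\Gamma$ because $0\notin A_\ell$.

We have $\int X^2=2\ell a^2n^2\norm W_2^2$. For every sufficiently small
$a$ we can therefore choose $\ell$ so that $\delta\le\int X^2\le2\delta$.
Then $|\Sigma|=O(\ell)=O(a^{-2})$ as $a\to0$, so
$|\Sigma|a^{2+\delta}\le\delta^2$ for small $a$.

Next, $\int X=0$ and $\int X^4\le4\cdot3\,(\int X^2)^2\le48\delta^2$.
The functions $P$ and $X$ depend on different variables, and
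$\delta/12-48\delta^2\ge\delta/30$. Hence \eqref{eq:elementary} gives
\begin{equation}\label{eq:ideal}
 \norm{P(1+X)}_1\le(1+48\delta^2)\norm P_1,\qquad
 \HH(P(1+X))\le\Bigl(1-\frac\delta{30}\Bigr)\HH(P).
\end{equation}
By Lemma~\ref{lem:multiples},
$\norm{I_{\lfloor nt\rfloor}-ntW}_1\le2\norm W_2$ for $0\le t\le1$.
Taking $t=\wh P(\gamma)$ and summing over $T$, we obtain
\begin{equation}\label{eq:error}
 \norm{aJ-PX}_1\le2a|T|\norm{B_\ell}_2\norm W_2=\eta\norm X_2\le\eta.
\end{equation}
Since $\HH(f+g)\le\HH(f)+\norm g_1^{1/2}$, estimates
\eqref{eq:eta}--\eqref{eq:error} prove both strict inequalities
\eqref{eq:step} on the product group, with $J$ in place of $D_E$.

Apply Lemma~\ref{lem:transfer} to $\Phi=F\cup\Sigma$ and the functions
$|P+aJ|$ and $\sqrt{|P+aJ|}$, with $\tau$ small enough to preserve these
two inequalities. The set $E=\{\chi\circ\iota:\chi\in\Sigma\}$ is
symmetric. Injectivity on $\Phi$ shows that $E\cap F=\varnothing$,
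$|E|=|\Sigma|$, and $(P+aJ)\circ\iota=P+aD_E$.
\end{proof}

\subsection{Iteration and singularity}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(a)}]
After dividing $K$ and $\eps$ by $a_1$, we may assume for the rest of the
proof that $a_1=1$. Put $\delta_j=\delta_1/j$, where
$0<\delta_1\le10^{-3}$ is so small that
$\prod_{j\ge1}(1+50\delta_j^2)\le1+\eps$. Let $P_0=1$ and $c_0=1$.

Suppose that $P_j$ has been constructed, with $\wh{P_j}$ even,
$K$-valued and equal to $1$ at $0$. Put $h_j=\HH(P_j)>0$. The continuous
real function $g=P_j/(|P_j|+h_j)$ satisfies, at every point,
\[
 |g|<1,\qquad |g|\le\tfrac12\sqrt{|P_j|/h_j},\qquad gP_j>|P_j|-h_j.
\]
Approximating $g$ uniformly, we find a real polynomial $\phi_j$ with
\begin{equation}\label{eq:test}
 \norm{\phi_j}_\infty\le1,\qquad \norm{\phi_j}_1\le\sqrt{h_j},\qquad
 \int\phi_jP_j\ge\norm{P_j}_1-h_j.
\end{equation}
Apply Proposition~\ref{prop:block} to $P_j$ and $\delta_{j+1}$, taking
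for $F$ the union of the Fourier supports of $P_j,\phi_0,\ldots,\phi_j$.
As every small value of $a$ is allowed, we may take $a=c_{j+1}\in K$ with
$0<c_{j+1}<c_j$. Call the resulting set $E_{j+1}$ and put
\[
 P_{j+1}=P_j+c_{j+1}D_{E_{j+1}}.
\]
The transform of $P_{j+1}$ is again even, $K$-valued and equal to $1$
at $0$.

By \eqref{eq:step} and the divergence of $\sum\delta_j$,
\[
 \norm{P_j}_1\le1+\eps,\qquad
 h_j\le\prod_{i=1}^j\Bigl(1-\frac{\delta_i}{40}\Bigr)\longrightarrow0.
\]
Each Fourier coefficient changes at most once, and polynomials are dense
in $C(G)$. Hence $P_jm_G$ converges weak-star to a real even measure
$\mu$ with
\begin{equation}\label{eq:transform}
 \wh\mu=\one_{\{0\}}+\sum_{j\ge1}c_j\one_{E_j}.
\end{equation}
The sets in this formula are disjoint. Thus $\wh\mu(\Gamma)\subset K$ and
$1=\wh\mu(0)\le\norm\mu\le1+\eps$.

Let $\mu=fm_G+\mu_s$ be the Lebesgue decomposition. For $i>j$ the
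symmetric set $E_i$ misses the Fourier support of $\phi_j$, so
$\int\phi_j\,d\mu=\int\phi_jP_j$. Moreover $\int\phi_jf\to0$, because the
$\phi_j$ are uniformly bounded and tend to zero in $L^1$. Weak-star lower
semicontinuity of the norm and \eqref{eq:test} now give
\[
 \norm f_1+\norm{\mu_s}=\norm\mu\le\liminf_{j\to\infty}\norm{P_j}_1
 \le\liminf_{j\to\infty}\int\phi_j\,d\mu\le\norm{\mu_s}.
\]
Therefore $f=0$, and $\mu$ is purely singular.
\end{proof}

\subsection{Convolution powers, continuity, and the spectrum}
\label{sec:completion}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(b)} and
\textup{(c)}]
Let $r>2$. Once $\delta_j\le r-2$, inequality \eqref{eq:count} gives
$|E_j|c_j^r\le\delta_j^2$. Hence $\wh\mu\in\ell^r(\Gamma)$ by
\eqref{eq:transform}, and in particular $\mu\in M_0(G)$.

The Hausdorff--Young theorem \cite[\S31]{HR} states that, for $1<q\le2$,
every element of $\ell^q(\Gamma)$ is the transform of a function in
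$L^{q/(q-1)}(G)$. It applies to $\wh\mu^{\,2}$ for every such $q$. So
$\mu*\mu\in L^p(G)$ for $2\le p<\infty$, and then also for $1\le p<2$.
Since $\wh\mu^{\,3}\in\ell^1(\Gamma)$, the measure $\mu*\mu*\mu$ has the
continuous density $\sum_\gamma\wh\mu(\gamma)^3\gamma$. This proves~(b).

Let $H$ be a closed subgroup of infinite index, and let $\rho$ be the
restriction of $|\mu|$ to a coset $x+H$. Polynomials are dense in
$L^1(|\mu|)$, so $\rho$ is a norm limit of measures $Q\mu$ with $Q$ a
polynomial. These lie in $M_0(G)$, hence so does $\rho$. But
$|\wh\rho|$ equals $|\mu|(x+H)$ on the infinite annihilator of $H$.
Thus $|\mu|(x+H)=0$.

Finally, let $\varphi$ be a multiplicative linear functional on $M(G)$
with $\varphi(\mu)\ne0$. From
$\varphi(\mu)^3=\sum_\gamma\wh\mu(\gamma)^3\varphi(\gamma m_G)$ we see
that $\varphi(\gamma m_G)\ne0$ for some $\gamma$. Applying $\varphi$ to
$\mu*(\gamma m_G)=\wh\mu(\gamma)\gamma m_G$ gives
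$\varphi(\mu)=\wh\mu(\gamma)$. By Gelfand theory, the spectrum of $\mu$
is therefore contained in $\wh\mu(\Gamma)\cup\{0\}$. This set is the
closure of $\wh\mu(\Gamma)$, because $\wh\mu\in c_0(\Gamma)$ and $\Gamma$
is infinite. The reverse inclusion holds for every measure. The spectrum
is thus natural, and the spectral radius is $\max\wh\mu=1=a_1$.
\end{proof}

\begin{remark}
The proofs of the complex-range and open-range results
\cite[Theorems~1.6 and~1.7]{Palettes} take from the construction only
Theorem~\ref{thm:main}, the representation \eqref{eq:transform}, and the
bound $\norm{P_j-P_{j-1}}_1\le2(a_1+\eps)$. They therefore apply to the
measure built here. On the other hand, Proposition~\ref{prop:block}
asserts less than \cite[Lemma~2.5]{Palettes}, where a single block
contracts $\HH$ by a fixed factor at an arbitrarily small cost in norm.
Theorem~\ref{thm:main} needs only a gain of order $\delta$ at a cost of
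order $\delta^2$. The separate results of \cite{Palettes} on exact ranges
and on uniformly convergent convolution squares are not reproved here.
\end{remark}

\section*{Use of artificial intelligence}

This note, including its proofs, was produced by an AI system.

\begin{thebibliography}{99}

\bibitem{BR}
A.~Bonami and Sz.~Gy.~R\'ev\'esz,
\emph{Integral concentration of idempotent trigonometric polynomials with
gaps}, Amer. J. Math. \textbf{131} (2009), 1065--1108; arXiv:0707.3023.

\bibitem{ET}
P.~Erd\H os and P.~Tur\'an,
\emph{On a problem of Sidon in additive number theory, and on some
related problems}, J. London Math. Soc. \textbf{16} (1941), 212--215.

\bibitem{HR}
E.~Hewitt and K.~A.~Ross,
\emph{Abstract Harmonic Analysis}, Vol.~II, Springer, 1970.

\bibitem{HZ}
E.~Hewitt and H.~S.~Zuckerman,
\emph{Singular measures with absolutely continuous convolution squares},
Proc. Cambridge Philos. Soc. \textbf{62} (1966), 399--420.

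\bibitem{Kakutani}
S.~Kakutani,
\emph{On equivalence of infinite product measures},
Ann. of Math. (2) \textbf{49} (1948), 214--224.

\bibitem{Palettes}
P.~Ohrysko,
\emph{Fourier--Stieltjes palettes on compact abelian groups},
arXiv:2611.21340 (2026).

\bibitem{Small2}
P.~Ohrysko,
\emph{Strongly small-2 sets that are not Riesz sets on compact abelian
groups}, arXiv:2609.12628 (2026).

\bibitem{OSW}
P.~Ohrysko, T.~Sanders and M.~Wojciechowski,
\emph{Wiener--Pitt sets for compact Abelian groups} (2026); available
from the Oxford University Research Archive.

\bibitem{OSWBoolean}
P.~Ohrysko, T.~Sanders and M.~Wojciechowski,
\emph{Wiener--Pitt sets for compact Boolean groups},
arXiv:2612.03824 (2026).

\bibitem{OW}
P.~Ohrysko and M.~Wojciechowski,
\emph{On the relationships between Fourier--Stieltjes coefficients and
spectra of measures}, Studia Math. \textbf{221} (2014), 117--140.

\bibitem{RudinGaps}
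W.~Rudin,
\emph{Trigonometric series with gaps},
J. Math. Mech. \textbf{9} (1960), 203--227.

\bibitem{WW}
N.~Wiener and A.~Wintner,
\emph{Fourier--Stieltjes transforms and singular infinite convolutions},
Amer. J. Math. \textbf{60} (1938), 513--522.

\bibitem{Zafran}
M.~Zafran,
\emph{On the spectra of multipliers},
Pacific J. Math. \textbf{47} (1973), 609--626.

\end{thebibliography}

\end{document}
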